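\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\hgt}{\mathsf{ht}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Map}{\mathrm{Map}}
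\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator*{\colim}{colim}

\title[Sphere bundles beyond the stable range]{Parametrized topological complexity of sphere bundles beyond the stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The parametrized topological complexity of a sphere bundle is bounded below by the height of a stable cohomotopy Euler class, which dominates the cup-length bounds of all multiplicative cohomology theories. We prove that this bound can be arbitrarily far from the true value for every fiber $S^n$ with $n\ge2$. Among the $S^n$-bundles of height at most $2$ over $d$-dimensional complexes, we show that the largest parametrized topological complexity has order exactly $\log(d/n)$.
\end{abstract}

\maketitle

%%%%% Section 1 %%%%%

\section{Introduction}\label{Introduction}

Topological complexity, introduced by Farber \cite{F}, counts the continuous rules that are needed to plan motions in a configuration space. When the configuration space varies with external conditions, it is replaced by a fibration $X\to B$, and each motion has to stay in one fiber. The resulting invariant is the \emph{parametrized topological complexity} $\TC[X\to B]$ of Cohen, Farber and Weinberger \cite{CFW}, whose definition is recalled in Section \ref{Euler}.

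Sphere bundles are the basic test case of the theory. Farber and Weinberger \cite{FW0,FW1} estimated their parametrized topological complexity by characteristic classes and showed that it can be arbitrarily large. Crabb \cite{C} lifted these estimates to stable cohomotopy. Sequential versions were studied by Farber and Paul \cite{FP} and by Mescher and Stegemeyer \cite{MS}. Minowa \cite{M} used weak category and Hopf invariants to find spherical fibrations over spheres whose parametrized topological complexity is $2$, while ordinary cohomology gives only the lower bound $1$. He also posed several problems on the limits of the available bounds and on fibrations outside the metastable range.

This paper determines how much of the parametrized topological complexity of a sphere bundle can be invisible to stable homotopy theory. Let $\xi$ be a real vector bundle of rank $n+1$ over a connected finite complex $B$, let
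\[
  S^n\to S(\xi)\to B
\]
be its sphere bundle, and let $\zeta$ be the tangent bundle along the fibers of $S(\xi)$. We write $\gamma(\zeta)$ for the stable cohomotopy Euler class of $\zeta$, and we call
\[
  \hgt(\xi)=\min\{h\mid\gamma(\zeta)^h=0\}
\]
the \emph{height} of $\xi$. Crabb \cite{C} proved that
\begin{equation}
  \label{Crabb bound}
  \TC(S^n)\le\hgt(\xi)\le\TC[S(\xi)\to B],
\end{equation}
where $\TC(S^n)$ is $1$ for $n$ odd and $2$ for $n$ even. He also proved that the second inequality is an equality if $\dim B<(2\,\hgt(\xi)-1)n-2$. No cup-length argument in a multiplicative cohomology theory can improve \eqref{Crabb bound}; see Remark \ref{cup length}. This leads to the following question.

\begin{question}
  \label{question}
  Is $\TC[S(\xi)\to B]$ bounded above by a function of $n$ and $\hgt(\xi)$? If not, how fast can it grow with $\dim B$?
\end{question}

Our main theorem answers both parts.

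\begin{theorem}
  \label{main1}
  Let $n\ge2$.
  \begin{enumerate}
    \item For every $k\ge1$, there is a vector bundle $\xi$ of rank $n+1$ over a connected finite complex $B$ such that
    \[
      \dim B\le2^{13k+6}n,\qquad\hgt(\xi)\le2\qquad\text{and}\qquad\TC[S(\xi)\to B]\ge k.
    \]
    \item Every vector bundle $\xi$ of rank $n+1$ over a connected finite complex $B$ satisfies
    \[
      \TC[S(\xi)\to B]\le\hgt(\xi)\cdot\log_2\Bigl(\frac{\dim B}{n-1}+5\Bigr).
    \]
  \end{enumerate}
\end{theorem}

Part (2) is a short consequence of the Freudenthal suspension theorem, and the substance of the theorem is part (1). Let $\tau(n,d)$ be the maximum of $\TC[S(\xi)\to B]$ over all $\xi$ of rank $n+1$ with $\hgt(\xi)\le2$ and $\dim B\le d$. The two parts give the order of growth of $\tau(n,d)$, with constants independent of $n$.

\begin{corollary}
  \label{growth}
  For $n\ge2$ and $d\ge1$,
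  \[
    \frac1{13}\log_2\frac dn-2\le\tau(n,d)\le2\log_2\Bigl(\frac d{n-1}+5\Bigr).
  \]
\end{corollary}

Our second result shows that the unboundedness persists when the bundle is stably trivial, the base is highly connected, and the height is that of a trivial bundle. Here we give no estimate of the dimension.

\begin{theorem}
  \label{main2}
  For $n\ge2$ and $k,r\ge1$, there is a stably trivial vector bundle $\xi$ of rank $n+1$ over an $r$-connected finite complex $B$ such that
  \[
    \hgt(\xi)=\TC(S^n)\qquad\text{and}\qquad\TC[S(\xi)\to B]\ge k.
  \]
\end{theorem}

The construction behind Theorem \ref{main1} also applies to two older problems, namely the existence of nowhere zero sections and the existence of equivariant maps from free involutions to spheres. For the latter, the work of Stolz \cite{St} shows that stable cohomotopy can detect much more than ordinary cohomology. We show that stable cohomotopy can in turn be arbitrarily far from the answer.

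\begin{theorem}
  \label{main3}
  Let $k\ge1$.
  \begin{enumerate}
    \item For $n\ge3$, there is a vector bundle $\mu$ of rank $n$ over a finite complex of dimension at most $2^{13k+6}n$ such that $\gamma(\mu)=0$, but the $k$-fold Whitney sum $k\mu$ has no nowhere zero section.
    \item There is a real line bundle $\sigma$ over a finite complex of dimension at most $2^{8k+6}$ such that $\gamma(\sigma)^3=0$, but the double cover $S(\sigma)$ admits no $\Z/2$-map to the antipodal sphere $S^{2k-1}$.
  \end{enumerate}
\end{theorem}

In both statements the dimension must be exponential in $k$, by Proposition \ref{doubling}.

The proofs exploit a difference between stable and unstable homotopy theory. Maps from $\R P^\infty$ to spheres are trivial by Miller's theorem \cite{Mi}, whereas stably there is the essential map of Kahn and Priddy \cite{KP}. Starting from a manifold $A$, we construct a map $B\to A$ by placing products of copies of $\R P^\infty$ over the simplices of a triangulation. We prove that such a map can be chosen to kill a given $2$-primary twisted stable cohomotopy class of positive degree whose integral Hurewicz image is zero. On the other hand, it raises unstable Adams filtration by at most $\dim A+1$. Hence unstable Euler classes survive, and they do so on a skeleton of controlled dimension. Theorem \ref{main2} uses instead a theorem of McGibbon \cite{Mc}, in the manner of Neisendorfer's work on connected covers \cite{N}.

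The sections are arranged as follows. Section \ref{Euler} relates parametrized topological complexity to Euler classes and proves Theorem \ref{main1} (2). Section \ref{Miller} proves a form of Miller's theorem for finite skeleta. Section \ref{ring} constructs the maps that kill stable classes. Section \ref{Proofs} proves Theorems \ref{main1} (1) and \ref{main3}, and Section \ref{Proof 2} proves Theorem \ref{main2}. Section \ref{Problems} records what remains open.

%%%%% Section 2 %%%%%

\section{Parametrized topological complexity and Euler classes}\label{Euler}

All spaces have the homotopy type of CW complexes, and a complex is of finite type if its skeleta are finite. We often use the same letter for a vector bundle and its pullbacks.

\begin{definition}
  \cite{CFW}
  For a fibration $X\to B$, the number $\TC[X\to B]$ is the least $k$ for which $X\times_BX$ has a cover by $k+1$ open sets, on each of which one can assign continuously to $(x,y)$ a path from $x$ to $y$ inside their common fiber.
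\end{definition}

For a parametrized spectrum $T$ over a space $X$, let $\Gamma(X;T)$ be its spectrum of sections. Let $\theta$ be a vector bundle over $X$, and let $S^\theta$ be its fiberwise one-point compactification, based at the section at infinity. The \emph{unstable Euler class} $a(\theta)$ is the vertical homotopy class of the zero section of $S^\theta$. We write $a(\theta)=0$ if it is the class of the section at infinity. The stable cohomotopy Euler class is its image
\[
  \gamma(\theta)\in\pi_0\Gamma(X;\Sigma^\infty S^\theta),
\]
and the Hurewicz image of $\gamma(\theta)$ is the usual Euler class $e(\theta)$ with twisted integer coefficients. These classes are multiplicative for Whitney sums, and they vanish if $\theta$ has a nowhere zero section.

Suppose that $\theta$ is a vector bundle over a finite complex $A$ and that $\nu\oplus\theta$ is trivial of rank $m$. Such a bundle $\nu$ exists with rank $\dim A$. Smashing the zero section of $S^\theta$ fiberwise with $S^\nu$ gives a map from the Thom space
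\begin{equation}
  \label{f theta}
  f_\theta\colon\Th(\nu)\to\Th(\nu\oplus\theta)=\Sigma^mA_+\to S^m.
\end{equation}
The next lemma is immediate from this construction.

\begin{lemma}
  \label{Thom}
  The spectrum $\Gamma(A;\Sigma^\infty S^\theta)$ is equivalent to the function spectrum $F(\Th(\nu),\Sigma^\infty S^m)$, and $\gamma(\theta)$ corresponds to the stable class of $f_\theta$. If a map $g\colon X\to A$ satisfies $a(g^*\theta)=0$, then the composite $\Th(g^*\nu)\to\Th(\nu)\xrightarrow{f_\theta}S^m$ is null-homotopic.
\end{lemma}

For the rest of this section, let $\xi$, $B$ and $\zeta$ be as in Section \ref{Introduction}. We use the following upper bound.

\begin{proposition}
  \cite{FW1}, \cite[\S2]{C}
  \label{FW}
  If $k\zeta$ has a nowhere zero section, then $\TC[S(\xi)\to B]\le k$.
\end{proposition}

Stereographic projection identifies the first projection $S(\xi)\times_BS(\xi)\to S(\xi)$ with $S^\zeta\to S(\xi)$. Under this identification, $(x,x)$ is the point at infinity and $(x,-x)$ is the origin.

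\begin{lemma}
  \label{unstable bound}
  If $a(k\zeta)\ne0$, then $\TC[S(\xi)\to B]\ge k$.
\end{lemma}

\begin{proof}
  Suppose that $\TC[S(\xi)\to B]<k$, and restrict the motion planning rules to the pairs $(x,-x)$. We get an open cover $U_1,\ldots,U_k$ of $S(\xi)$ such that the zero section of $S^\zeta$ is vertically homotopic to the section at infinity over each $U_i$. Choose a closed cover $V_1,\ldots,V_k$ with $V_i\subset U_i$. By a cutoff function, the zero section is vertically homotopic over $S(\xi)$ to a section $a_i$ which is at infinity over $V_i$. Then $a_1\wedge\cdots\wedge a_k$ represents $a(k\zeta)$ and is everywhere at infinity.
\end{proof}

\begin{corollary}
  \label{with section}
  Let $\xi=\mu\oplus\R$.
  \begin{enumerate}
    \item If $\gamma(\mu)=0$, then $\hgt(\xi)\le2$.
    \item If $a(k\mu)\ne0$, then $\TC[S(\xi)\to B]\ge k$.
  \end{enumerate}
\end{corollary}

\begin{proof}
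  The space $S(\xi)$ is the union of two hemisphere bundles. Each deforms onto a section, along which $\zeta$ is isomorphic to $\mu$. If $\gamma(\mu)=0$, then $\gamma(\zeta)$ vanishes on both hemisphere bundles, so its square is zero. If $a(k\mu)\ne0$, then $a(k\zeta)\ne0$, and Lemma \ref{unstable bound} applies.
\end{proof}

\begin{remark}
  \label{cup length}
  The cofiber $W$ of the diagonal $\Delta\colon S(\xi)\to S(\xi)\times_BS(\xi)$ is $\Th(\zeta)$. The reduced diagonal $W\to W^{\wedge(h+1)}$ factors up to homotopy through the map $\Th(\zeta)\to\Th(\zeta\oplus h\zeta)$ induced by $a(h\zeta)$. Hence it is stably trivial for $h=\hgt(\xi)$. It follows that, in every multiplicative cohomology theory, any product of $\hgt(\xi)+1$ elements of $\mathrm{Ker}\,\Delta^*$ is zero.
\end{remark}

The stable cohomotopy Euler class is defined for any fibration, with the fiberwise unreduced suspension in place of $S^\theta$, and it is natural for fiberwise maps. We need the following consequence of the Freudenthal suspension theorem.

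\begin{proposition}
  \cite[\S3]{KW}
  \label{Freudenthal}
  Let $c\ge0$. A fibration with $c$-connected fibers and trivial stable cohomotopy Euler class has a section over the $(2c+1)$-skeleton of its base.
\end{proposition}

\begin{proposition}
  \label{doubling}
  Let $\theta$ be a vector bundle of rank $N\ge2$ over a CW complex $X$ with $\gamma(\theta)=0$. Then, for $k\ge1$, the bundle $k\theta$ has a nowhere zero section over the skeleton of dimension
  \[
    d_k=(2^{k+1}-2)(N-1)-1.
  \]
\end{proposition}

\begin{proof}
  The case $k=1$ is Proposition \ref{Freudenthal}. Assume the statement for $k$, and replace the inclusion of the $d_k$-skeleton by a fibration $Y\to X$. Its fibers are $(d_k-1)$-connected, and there is a fiberwise map $Y\to S(k\theta)$. The fiberwise join $Y\star_XS(\theta)$ has $(d_k+N-1)$-connected fibers. It receives a fiberwise map from $S(\theta)$, so its stable cohomotopy Euler class is trivial. Therefore it has a section over the skeleton of dimension $2(d_k+N-1)+1=d_{k+1}$. Since it maps fiberwise to $S(k\theta)\star_XS(\theta)=S((k+1)\theta)$, the induction is complete.
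\end{proof}

\begin{proof}
  [Proof of Theorem \ref{main1} (2)]
  Put $h=\hgt(\xi)$, $d=\dim B$ and $k=\lfloor\log_2(\frac d{n-1}+5)\rfloor$. We apply Proposition \ref{doubling} to $\theta=h\zeta$, whose rank is at least $n$. Then
  \[
    d_k-n\ge(2^{k+1}-3)(n-1)-2\ge(2^{k+1}-5)(n-1)\ge d.
  \]
  Since $S(\xi)$ has the homotopy type of a complex of dimension $d+n$, the bundle $kh\zeta$ has a nowhere zero section. Thus $\TC[S(\xi)\to B]\le kh$ by Proposition \ref{FW}.
\end{proof}

%%%%% Section 3 %%%%%

\section{Miller's theorem on finite skeleta}\label{Miller}

In this section, spaces are pointed complexes of finite type, and cohomology has coefficients in $\F_2$. Let $\Sph$ be the sphere spectrum, and let $\overline H$ be the fiber of the unit $\Sph\to H\F_2$. An element of $\pi_0E$, for a spectrum $E$, has \emph{Adams filtration at most $s$} if it does not lift to $\pi_0(\overline H^{\wedge(s+1)}\wedge E)$. For a stable map from a finite complex, we apply this definition to the function spectrum.

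\begin{definition}
  A space $Z$ has \emph{elementary length at most $\ell$} if there are maps $*=Z_0\to Z_1\to\cdots\to Z_\ell\simeq Z$ whose cofibers are finite wedges of spaces $(\R P^\infty)^r\wedge K$, where $r\ge0$ and $K$ is a finite complex. Here $(\R P^\infty)^r$ is the Cartesian power.
\end{definition}

The aim of this section is to prove the following theorem. We follow Miller's method \cite{Mi} and keep track of the filtration.

\begin{theorem}
  \label{finite Miller}
  Let $X$ be a finite complex, let $M\ge3$, and let $f\colon X\to S^{M-2}$ be a map whose stable class has Adams filtration at most $s$. Let $g\colon X'\to X$ be a map whose cofiber has elementary length at most $\ell$. If a subcomplex $X''\subset X'$ contains all cells of dimension at most $2^{s+\ell}M$, then the restriction of $f\circ g$ to $X''$ is essential.
\end{theorem}

Let $Y^\bullet$ be the cosimplicial $\F_2$-resolution of $S^M$ of Bousfield and Kan \cite{BK,BK2}, and put
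\[
  \Phi_t(Z)=[\Sigma^2Z,\mathrm{Tot}_tY^\bullet]\qquad(t\ge0).
\]
These abelian groups form a tower under $[\Sigma^2Z,S^M]$, and each $\Phi_t$ takes cofiber sequences to exact sequences. Let $\cU$ be the category of unstable modules over the Steenrod algebra. Since $H^*(S^M)$ is the free unstable algebra on $\Sigma^M\F_2$, the homotopy spectral sequence of $\Map_*(Z,Y^\bullet)$ has
\[
  E_2^{t,u}(Z)\cong\Ext_\cU^t(\Sigma^M\F_2,\Sigma^u\widetilde H^*(Z))\qquad(u>t\ge0);
\]
see \cite{BK,Mi}. The terms which contribute to the groups $\Phi_*(Z)$ are $E_2^{t,t+2}(Z)$.

\begin{lemma}
  \label{one step}
  If $E_2^{v,v+2}(Z)=0$ for all $v\le t$, then $\Phi_{t+1}(Z)\to\Phi_t(Z)$ is zero.
\end{lemma}

\begin{proof}
  Suppose that $y\in\Phi_{t+1}(Z)$ has nonzero image in $\Phi_t(Z)$, and let $v\le t$ be the least index for which its image $y_v\in\Phi_v(Z)$ is nonzero. Then $y_v$ comes from an element of $E_1^{v,v+2}$, which is $\pi_2$ of the $v$-th fiber of the tower. This element is a $d_1$-cycle, because $y_v$ lifts to $\Phi_{v+1}(Z)$. By assumption it is a $d_1$-boundary. Hence $y_v=0$, a contradiction.
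\end{proof}

\begin{lemma}
  \label{Ext}
  Let $N$ be an unstable module.
  \begin{enumerate}
    \item $\Ext_\cU^t(\Sigma^M\F_2,\widetilde H^*((\R P^\infty)^r)\otimes N)=0$ for all $t$ and $r$.
    \item If $N$ vanishes in degrees $\le2^tM$, then $\Ext_\cU^t(\Sigma^M\F_2,N)=0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) Put $H=H^*((\R P^\infty)^r)$. By Lannes \cite{La}, the functor $H\otimes-$ on $\cU$ has an exact left adjoint $T$, and the natural map $TF\to F$ is an isomorphism for every finite module $F$. Hence the split inclusion $N\to H\otimes N$ induces an isomorphism on $\Ext_\cU^*(\Sigma^M\F_2,-)$, which gives the statement.

  (2) By Bousfield and Curtis \cite{BC}, the groups $\Ext_\cU^t(\Sigma^M\F_2,\Sigma^u\F_2)$ are computed by the subcomplex of the lambda algebra spanned by the monomials $\lambda_{i_1}\cdots\lambda_{i_t}$ with $i_1<M$ and $i_{v+1}\le2i_v$. Such a monomial has
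  \[
    u=M+t+i_1+\cdots+i_t\le M+t+(2^t-1)(M-1)\le2^tM.
  \]
  Thus the $t$-th term of a minimal projective resolution of $\Sigma^M\F_2$ is generated in degrees $\le2^tM$, and it has no nonzero map to $N$.
\end{proof}

\begin{lemma}
  \label{length}
  If $Z$ has elementary length at most $\ell$, then $\Phi_{t+\ell}(Z)\to\Phi_t(Z)$ is zero for all $t$.
\end{lemma}

\begin{proof}
  The case $\ell=1$ follows from Lemmas \ref{one step} and \ref{Ext} (1). Let $\ell>1$ and $y\in\Phi_{t+\ell}(Z)$. By induction, the image of $y$ in $\Phi_{t+1}(Z)$ restricts to zero on $Z_{\ell-1}$. Then it comes from the cofiber of $Z_{\ell-1}\to Z$, and so it maps to zero in $\Phi_t(Z)$ by the case $\ell=1$.
\end{proof}

\begin{proof}
  [Proof of Theorem \ref{finite Miller}]
  The resolution $Y^\bullet$ is obtained by iterating the monad $\Omega^\infty(H\F_2\wedge\Sigma^\infty-)$. The counit $\Sigma^\infty\Omega^\infty\to\mathrm{id}$ gives a cosimplicial map
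  \[
    Y^\bullet\to\Omega^\infty(H\F_2^{\wedge(\bullet+1)}\wedge\Sigma^\infty S^M)
  \]
  under $S^M$. The fiber of $\Sph\to\mathrm{Tot}_sH\F_2^{\wedge(\bullet+1)}$ is $\overline H^{\wedge(s+1)}$. Hence the assumption on $f$ implies that $\Sigma^2f$ has nonzero image in $\Phi_s(X)$.

  Suppose that $f\circ g$ is null-homotopic on $X''$. Then $f$ extends over the cofiber $Z'$ of $X''\to X$, and the double suspension of an extension defines $y\in\Phi_{s+\ell+1}(Z')$. There is a cofiber sequence
  \[
    X'/X''\to Z'\to Z,
  \]
  where $Z$ is the cofiber of $g$. The reduced cohomology of $X'/X''$ vanishes in degrees $\le2^{s+\ell}M$. By Lemmas \ref{one step} and \ref{Ext} (2), the image of $y$ in $\Phi_{s+\ell}(Z')$ restricts to zero on $X'/X''$, and so it comes from $\Phi_{s+\ell}(Z)$. By Lemma \ref{length}, the image of $y$ in $\Phi_s(Z')$ is zero. Then $\Sigma^2f$ is zero in $\Phi_s(X)$, a contradiction.
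\end{proof}

%%%%% Section 4 %%%%%

\section{The ring spectrum $R$}\label{ring}

In this section we use $\infty$-categories \cite{HTT,HA}, so that all colimits are homotopy colimits. We write $|\cD|$ for the classifying space of an $\infty$-category $\cD$. Let $\cC$ be the full subcategory of unpointed spaces whose objects are $(\R P^\infty)^r$ for $r\ge0$.

\begin{definition}
  Let $A$ be a finite simplicial complex. An \emph{elementary modification} of $A$ is a map of the form
  \[
    \widehat A=\colim_{q\in Q}C_q\to\colim_{q\in Q}*=|Q|\simeq A,
  \]
  where $Q$ is a finite poset whose nerve has dimension $\dim A$, and $q\mapsto C_q$ is a functor $Q\to\cC$.
\end{definition}

The space $\widehat A$ is of finite type, and it is connected if $A$ is connected.

\begin{lemma}
  \label{modification length}
  Let $\widehat A\to A$ be an elementary modification, let $K$ be a finite complex, and let $\nu$ be a vector bundle over $A\times K$. Then the cofiber of $\Th(\nu|_{\widehat A\times K})\to\Th(\nu)$ has elementary length at most $\dim A+1$.
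\end{lemma}

\begin{proof}
  In the standard model of the homotopy colimit, $\widehat A$ is glued from one copy of $\Delta^t\times C_{q_0}$ for each simplex $q_0<\cdots<q_t$ of $|Q|$. Filter both Thom spaces by $t$. On the $t$-th filtration quotients, the map is a finite wedge of projections
  \[
    (C_{q_0})_+\wedge\Sigma^t\Th(\nu|_{\{q_0\}\times K})\to\Sigma^t\Th(\nu|_{\{q_0\}\times K}),
  \]
  whose cofibers are $C_{q_0}\wedge\Sigma^{t+1}\Th(\nu|_{\{q_0\}\times K})$. Since $0\le t\le\dim A$, the statement follows.
\end{proof}

Thus Theorem \ref{finite Miller} applies to elementary modifications. Their effect in stable homotopy theory is very different.

\begin{theorem}
  \label{killing}
  Let $A$ be a finite simplicial complex, and let $T$ be a parametrized spectrum over $A$ such that $\pi_tT_b=0$ for all $t\le0$ and $b\in A$. Suppose that $x\in\pi_0\Gamma(A;T)$ is annihilated by a power of $2$ and maps to zero in $\pi_0\Gamma(A;T\wedge H\Z)$. Then $x$ pulls back to zero along some elementary modification of $A$.
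\end{theorem}

To prove it, we introduce a ring spectrum. For $C\in\cC$, let $R_C$ be the connective cover of the $E_\infty$-ring $F(C_+,\Sph)$, so that $\Omega^\infty R_C=\Map(C,\Omega^\infty\Sph)$. We define
\[
  R=\colim_{C\in\cC^\op}R_C.
\]
Since $\cC$ has finite products, $\cC^\op$ is sifted. Hence this colimit is the same in spectra and in $E_\infty$-rings \cite[\S3.2.3]{HA}, and $R$ is a connective $E_\infty$-ring. Its unit is the canonical map from $R_*=\Sph$.

\begin{lemma}
  \label{lambda dies}
  For every map $\lambda\colon\Sigma^\infty\R P^\infty\to\Sph$, the composite $\Sigma^\infty\R P^\infty\to\Sph\to R$ is null-homotopic.
\end{lemma}

\begin{proof}
  Composition with the adjoint of $\lambda$ gives maps $\Map(C,\R P^\infty)\to\Omega^\infty R_C$, natural in $C$. Taking $C=*$, we see that the adjoint of the composite in the statement factors as
  \[
    \R P^\infty\to\colim_{C\in\cC^\op}\Map(C,\R P^\infty)\to\Omega^\infty R.
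  \]
  The middle space is the colimit of a representable functor, so it is contractible. Thus the adjoint is freely null-homotopic. Since its target is a loop space, it is null-homotopic as a pointed map.
\end{proof}

We recall a splitting theorem of Steinberger.

\begin{theorem}
  \cite[Chapter III, Theorem 4.2]{BMMS}
  \label{Steinberger}
  Let $E$ be a connective $2$-local $E_\infty$-ring of finite type over $\Z_{(2)}$ with $\pi_0E=\Z_{(2)}$, and let $\iota$ be the generator of $H^0(E;\F_2)$. If $\mathrm{Sq}^3\iota\ne0$, then $E$ is a wedge of Eilenberg--MacLane spectra.
\end{theorem}

\begin{proposition}
  \label{unit}
  As a map of spectra, the unit $\Sph\to R_{(2)}$ factors through the unit $\Sph\to H\Z$.
\end{proposition}

\begin{proof}
  The Kahn--Priddy map $\Sigma^\infty\R P^\infty\to\Sph$ restricts to the Hopf map $\eta$ on $\R P^1$ \cite{KP}. Let $\lambda_2$ be its restriction to $\R P^2$. Let $E$ be the universal $E_\infty$-ring with a null-homotopy of $\lambda_2$, that is,
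  \[
    E=\Sph\wedge_{\mathrm{Sym}(\Sigma^\infty\R P^2)}\Sph,
  \]
  where the two maps from the free $E_\infty$-ring are induced by $\lambda_2$ and by zero. By Lemma \ref{lambda dies}, there is a ring map $E\to R$.

  The spectrum $E$ has a filtration with quotients $(\Sigma^\infty\Sigma\R P^2)^{\wedge t}_{h\Sigma_t}$ for $t\ge0$. Hence it is connective and of finite type, and $\pi_0E=\Z$. Its unit extends over the cofiber $S^0\cup_\eta e^2\cup e^3$ of $\lambda_2$. In the cohomology of this cofiber, $\mathrm{Sq}^3=\mathrm{Sq}^1\mathrm{Sq}^2$ is nonzero on the bottom class. Thus Theorem \ref{Steinberger} applies to $E_{(2)}$. The unit of $E_{(2)}$ therefore lies in a wedge summand $H\Z_{(2)}$, and so it factors through $H\Z$. Composing with $E_{(2)}\to R_{(2)}$ finishes the proof.
\end{proof}

For a space $K$, we put $L(K)=\colim_{C\in\cC^\op}\Map(C,K)$.

\begin{lemma}
  \label{subdivision}
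  Let $p\colon P\to A$ be a fibration over a finite simplicial complex. If the associated fibration with fibers $L(P_b)$ has a section, then some elementary modification $\widehat A\to A$ lifts to $P$.
\end{lemma}

\begin{proof}
  Consider the $\infty$-category of arrows of spaces over the arrow $p$. Let $\cD$ be its full subcategory of objects
  \[
    (C\to*)\longrightarrow(P\to A)\qquad(C\in\cC).
  \]
  There is a functor from $\cD$ to the $\infty$-groupoid $A$ which records the point $*\to A$. Its fiber over $b$ is the category $\cC_{/P_b}$ of maps $C\to P_b$, and $|\cC_{/P_b}|\simeq L(P_b)$ by \cite[Corollary 3.3.4.6]{HTT}. Since $A$ is an $\infty$-groupoid, $\cD$ is the colimit over $A$ of these fibers. The functor $|-|$ preserves colimits, so $|\cD|\to A$ is the fibration in the statement.

  Choose a section $A\to|\cD|$, and order the vertices of $A$. The simplicial set $\mathrm{Ex}^\infty\cD$ is a Kan complex modeling $|\cD|$ \cite{K}. As $A$ is finite, the section is represented by a simplicial map $\mathrm{sd}^NA\to\cD$ for some $N\ge1$. The barycentric subdivision $\mathrm{sd}^NA$ is the nerve of a finite poset $Q$, and its dimension is $\dim A$. We have thus obtained a functor $Q\to\cD$ such that $|Q|\to|\cD|\to A$ is an equivalence. Its colimit in the category of arrows over $p$ is a map
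  \[
    \Bigl(\colim_{q\in Q}C_q\to|Q|\Bigr)\longrightarrow(P\to A),
  \]
  which is the required lift.
\end{proof}

\begin{proof}
  [Proof of Theorem \ref{killing}]
  Since $A$ is finite, $\Gamma(A;T\wedge E)\simeq\Gamma(A;T)\wedge E$ for every spectrum $E$. By Proposition \ref{unit}, the image of $x$ in $\pi_0\Gamma(A;T\wedge R)$ vanishes after localization at $2$. It is also annihilated by a power of $2$, so it is zero.

  Represent $x$ by a section $b\mapsto x_b\in\Omega^\infty T_b$. For a spectrum $E$ under $\Sph$, let $P_b(E)$ be the space of paths in $\Omega^\infty(T_b\wedge E)$ from the image of $x_b$ to the basepoint. These spaces are the fibers of a fibration $P(E)\to A$. Put $P=P(\Sph)$. Then $x$ pulls back to zero on $P$, and we have just shown that $P(R)\to A$ has a section.

  We claim that the natural map
  \begin{equation}
    \label{colimit}
    \colim_{C\in\cC^\op}P_b(R_C)\to P_b(R)
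  \end{equation}
  is an equivalence for every $b$. Since $\pi_0T_b=0$, we may choose a path from $x_b$ to the basepoint. This identifies $P_b(E)$ with $\Omega^\infty(\Sigma^{-1}T_b\wedge E)$, naturally in $E$. The spectra $\Sigma^{-1}T_b\wedge R_C$ are connective, and $\Omega^\infty$ preserves sifted colimits of connective spectra \cite[Proposition 1.4.3.9]{HA}. This proves the claim.

  The maps $T_b\wedge R_C\to T_b\wedge F(C_+,\Sph)\to F(C_+,T_b)$ send the image of $x_b$ to the constant map at $x_b$. Hence they induce maps $P_b(R_C)\to\Map(C,P_b)$, natural in $b$ and $C$. By \eqref{colimit}, we obtain a fiberwise map from $P(R)$ to the fibration with fibers $L(P_b)$, and so the latter has a section. By Lemma \ref{subdivision}, some elementary modification of $A$ lifts to $P$, and $x$ pulls back to zero along it.
\end{proof}

%%%%% Section 5 %%%%%

\section{Proofs of Theorem \ref{main1} (1) and Theorem \ref{main3}}\label{Proofs}

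\subsection{The manifolds $A_i$}

Let $G=S^1\cup\mathbf jS^1\subset Sp(1)$ be the group $\mathrm{Pin}(2)$. It acts freely on the unit sphere of $\HH^{i+1}$ by scalar multiplication. For $i\ge1$, we set
\[
  A_i=S(\HH^{i+1})/G.
\]
This is a closed smooth manifold of dimension $4i+2$, and we fix a triangulation of it. Let $\sigma$ denote the sign representation $G\to G/S^1=\{\pm1\}$, as well as the associated real line bundle over $A_i$. Let $L$ be the Hopf line bundle over $\C P^j$.

\begin{lemma}
  \label{existence}
  \begin{enumerate}
    \item There is an elementary modification of $A_i$ on which $\gamma(3\sigma)=0$.
    \item There is an elementary modification of $A_i$ over which the bundle $\xi=2\sigma\oplus\R$ satisfies $\gamma(\zeta)^2=0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We check the hypotheses of Theorem \ref{killing}. Note first that a stable class $x$ which vanishes on the double cover $S(\sigma)\to A_i$ is annihilated by a power of $2$. Indeed, the transfer gives $\mathrm{tr}(1)\cdot x=0$, and $\mathrm{tr}(1)-2$ is nilpotent in the stable cohomotopy ring of the finite complex $A_i$.

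  (1) Take $T=\Sigma^\infty S^{3\sigma}$ and $x=\gamma(3\sigma)$, which vanishes on the double cover. The manifold $A_i$ is a bundle over $\HH P^i$ with fiber $Sp(1)/G=\R P^2$. Hence its third cohomology vanishes for all local coefficients, and $e(3\sigma)=0$.

  (2) Take $T_b=\Gamma(S(\xi_b);\Sigma^\infty S^{2\zeta})$, which has cells in dimensions $2$ and $4$, and take $x=\gamma(\zeta)^2$. Over the double cover, $\xi$ is trivial and $2\zeta$ has a nowhere zero section, so $x$ vanishes there. The Hurewicz image of $x$ is $e(\zeta)^2=p_1(\zeta)\in H^4(S(\xi);\Z)$. This is the pullback of $p_1(\xi)=e(2\sigma)^2=\pm e(3\sigma)e(\sigma)=0$.
\end{proof}

The next lemma uses $K$-theory characters of $\mathrm{Pin}(2)$, as in Furuta's work \cite{Fu}.

\begin{lemma}
  \label{filtration}
  Let $i\ge1$ and $j\ge0$, and let $\theta=2i\sigma\oplus jL$ over $A_i\times\C P^j$. Then $\gamma(\theta)$ has Adams filtration at most $2i+1$.
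\end{lemma}

\begin{proof}
  Write $A=A_i$, and regard $\theta$ as the complex vector bundle $i\sigma_\C\oplus jL$. Let $ku$ be connective complex $K$-theory with Bott class $\beta$. The unit of $ku$, the Thom isomorphism and integration over $\C P^j$ give a map of spectra
  \[
    \Gamma(A\times\C P^j;\Sigma^\infty S^\theta)\to F(A_+,\Sigma^{2i}ku).
  \]
  Up to sign, it sends $\gamma(\theta)$ to the $ku$-Euler class $c\in ku^{2i}(A)$ of $i\sigma_\C$. We map further to
  \[
    J=F\bigl(A_+,\Sigma^{2i}(\Sph/2^{i+1}\wedge ku/\beta^{i+2})\bigr).
  \]
  The spectrum $\Sph/2^{i+1}$ has a filtration with $i+1$ quotients $\Sph/2$, and $ku/\beta^{i+2}$ has a filtration with $i+2$ quotients that are suspensions of $H\Z$. The product filtration gives a filtration of $J$ with $2i+2$ quotients, each of which is an $H\F_2$-module. For an $H\F_2$-module $E$, the map $\overline H\wedge E\to E$ is null-homotopic. By induction on the number of quotients, $\overline H^{\wedge(2i+2)}\wedge J\to J$ is null-homotopic. So it suffices to show that $c$ has nonzero image in $\pi_0J$.

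  Suppose that this image is zero. Since $\dim A=4i+2$, the map $ku^{2i}(A)\to(ku/\beta^{i+2})^{2i}(A)$ is an isomorphism, and so $c$ is divisible by $2^{i+1}$. Then $(1-\sigma_\C)^i$ is divisible by $2^{i+1}$ in $K(A)$. Let $V$ be $\HH$ regarded as a $2$-dimensional complex representation of $G$. The Gysin sequence in equivariant $K$-theory identifies $K(A)$ with the quotient of the complex representation ring of $G$ by $(2-V)^{i+1}$. Hence there are virtual representations $y$ and $z$ with
  \[
    (1-\sigma_\C)^i=2^{i+1}y+(2-V)^{i+1}z.
  \]
  At $\mathbf j\in G$, the characters of $\sigma_\C$ and $V$ take the values $-1$ and $0$. Therefore $2^i$ is $2^{i+1}$ times an algebraic integer, which is impossible.
\end{proof}

\begin{proposition}
  \label{survival}
  Let $i\ge1$ and $j\ge0$, and let $\widehat A\to A_i$ be any elementary modification. Let $B$ be the skeleton of dimension
  \[
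    d=2^{6i+4}(6i+4j+4)
  \]
  of a CW model of finite type for $\widehat A\times\C P^j$. Then $a(2i\sigma\oplus jL)\ne0$ over $B$.
\end{proposition}

\begin{proof}
  Let $\theta=2i\sigma\oplus jL$, and choose a bundle $\nu$ of rank $4i+2j+2$ over $A_i\times\C P^j$ such that $\nu\oplus\theta$ is trivial. Then \eqref{f theta} is a map $f_\theta\colon\Th(\nu)\to S^{M-2}$ with $M=6i+4j+4$. By Lemmas \ref{Thom} and \ref{filtration}, its stable class has Adams filtration at most $s=2i+1$. By Lemma \ref{modification length}, the cofiber of $\Th(\nu|_{\widehat A\times\C P^j})\to\Th(\nu)$ has elementary length at most $\ell=4i+3$. The subcomplex $\Th(\nu|_B)$ contains all cells of dimension at most $d=2^{s+\ell}M$. By Theorem \ref{finite Miller}, the map $f_\theta$ remains essential on $\Th(\nu|_B)$. Thus $a(\theta)\ne0$ over $B$ by Lemma \ref{Thom}.
\end{proof}

\subsection{Construction of the bundles}

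\begin{proof}
  [Proof of Theorem \ref{main3}]
  (1) Write $n=\epsilon+2m$ with $\epsilon\in\{3,4\}$ and $m\ge0$, and put $i=2k$ and $j=mk$. Let $\widehat A$ be as in Lemma \ref{existence} (1), and let $B$ be as in Proposition \ref{survival}. We define
  \[
    \mu=\epsilon\sigma\oplus mL
  \]
  over $B$. Since $3\sigma$ is a summand of $\mu$, we have $\gamma(\mu)=0$. Since $k\mu$ is a summand of $2i\sigma\oplus jL$, Proposition \ref{survival} gives $a(k\mu)\ne0$. In particular, $k\mu$ has no nowhere zero section. Finally, $12k+4mk+4\le8nk\le2^{k+2}n$, and so
  \begin{equation}
    \label{dimension}
    \dim B\le2^{12k+4}(12k+4mk+4)\le2^{13k+6}n.
  \end{equation}

  (2) Take $\widehat A$ and $B$ in the same way, with $i=k$ and $j=0$. Then $\dim B\le2^{6k+4}(6k+4)\le2^{8k+6}$, and over $B$ we have $\gamma(\sigma)^3=0$ and $a(2k\sigma)\ne0$. A $\Z/2$-map $S(\sigma)\to S^{2k-1}$ would give a nowhere zero section of $2k\sigma$, so there is no such map.
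\end{proof}

\begin{proof}
  [Proof of Theorem \ref{main1} (1)]
  For $n\ge3$, let $B$ and $\mu$ be as in the proof of Theorem \ref{main3} (1), and put $\xi=\mu\oplus\R$. Since $\gamma(\mu)=0$ and $a(k\mu)\ne0$, Corollary \ref{with section} gives $\hgt(\xi)\le2$ and $\TC[S(\xi)\to B]\ge k$.

  For $n=2$, put $i=2k$ and $j=0$. Let $\widehat A$ be as in Lemma \ref{existence} (2), let $B$ be as in Proposition \ref{survival}, and let $\xi=2\sigma\oplus\R$. Then $\hgt(\xi)\le2$. As $a(4k\sigma)\ne0$, we also have $a(2k\sigma)\ne0$, and so $\TC[S(\xi)\to B]\ge k$ by Corollary \ref{with section} (2). The estimate \eqref{dimension} holds with $m=0$ and $n=2$.
\end{proof}

\begin{proof}
  [Proof of Corollary \ref{growth}]
  The upper bound is Theorem \ref{main1} (2). For the lower bound, put $k=\lfloor(\log_2(d/n)-6)/13\rfloor$, which is at least $\frac1{13}\log_2(d/n)-2$. If $k\ge1$, then $\tau(n,d)\ge k$ by Theorem \ref{main1} (1). Otherwise there is nothing to prove.
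\end{proof}

\begin{remark}
  For even $n\ge4$, the base in Theorem \ref{main1} (1) can be taken to be simply-connected. Indeed, $\mu$ is then orientable, so it extends over a complex $B'$ obtained by attaching $2$-cells to kill $\pi_1(B)$. Since $\pi_2(\Sigma^\infty S^n)=0$, we still have $\gamma(\mu)=0$ over $B'$. Restriction to $B$ shows that $a(k\mu)\ne0$.
\end{remark}

%%%%% Section 6 %%%%%

\section{Proof of Theorem \ref{main2}}\label{Proof 2}

We use the following consequence of Miller's theorem, due to McGibbon.

\begin{theorem}
  \cite{Mc}
  \label{McGibbon}
  Let $K$ be a connected infinite loop space whose fundamental group is a torsion group, and let $Y$ be the profinite completion of a finite nilpotent complex. Then $\Map_*(K,Y)$ is weakly contractible.
\end{theorem}

We call a map \emph{admissible} if it is a finite composite of fibrations whose fibers are connected infinite loop spaces with finite fundamental groups. Admissible maps are preserved by pullback.

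\begin{lemma}
  \label{admissible}
  Let $\theta$ be a vector bundle over a finite complex $A$ whose top Stiefel--Whitney class is nonzero, and let $p\colon X\to A$ be admissible. Then $a(p^*\theta)$ is nonzero on some finite subcomplex of a CW model of $X$.
\end{lemma}

\begin{proof}
  Let $f_\theta\colon\Th(\nu)\to S^m$ be as in \eqref{f theta} with $m\ge2$, and let $Y$ be the profinite completion of $S^m$. In mod $2$ cohomology, $f_\theta$ pulls back the generator to the product of the Thom class of $\nu$ with the top Stiefel--Whitney class of $\theta$. Hence the composite $\Th(\nu)\to S^m\to Y$ is essential.

  We now use Zabrodsky's argument; cf.\ \cite{Mi}. The space $\Map_*(\Th(\nu),Y)$ is the space of sections of the fibration over $A$ with fibers $Y_b=\Map_*(S^{\nu_b},Y)$. Pulling $\nu$ back along a fibration with fiber $K$ replaces $Y_b$ by $\Map(K,Y_b)$. If $K$ is as in Theorem \ref{McGibbon}, then the inclusion of the constant maps $Y_b\to\Map(K,Y_b)$ is an equivalence. Applying this to each factor of $p$, we obtain
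  \[
    \Map_*(\Th(\nu),Y)\simeq\Map_*(\Th(p^*\nu),Y).
  \]
  Thus the map $\Th(p^*\nu)\to Y$ induced by $f_\theta$ is essential. A map to a profinite completion is determined up to homotopy by its restrictions to finite subcomplexes \cite{Su}. So the map is essential on the Thom space over some finite subcomplex of $X$, and Lemma \ref{Thom} completes the proof.
\end{proof}

\begin{proof}
  [Proof of Theorem \ref{main2}]
  Let $\xi$ be the universal bundle over $B_0=BSO(n+1)$, and let $B_1$ be the $(r+1)$-connected cover of $B_0$. The map $B_1\to B_0$ is a composite of fibrations with fibers $K(\pi_tB_0,t-1)$ for $2\le t\le r+1$. Since $\pi_2B_0=\Z/2$, it is admissible.

  Put $h=\TC(S^n)$ and $T_b=\Gamma(S(\xi_b);\Sigma^\infty S^{h\zeta})$ for $b\in B_1$. Each $T_b$ is a finite spectrum, and $\gamma(\zeta)^h$ is represented by a section $b\mapsto x_b\in\Omega^\infty T_b$. The sum of $h$ copies of the tangent bundle of $S^n$ has a nowhere zero section, so $x_b$ lies in the component of the basepoint. Let $P\to B_1$ be the fibration whose fiber over $b$ consists of a path from $x_b$ to the basepoint together with an oriented stable framing of $\xi_b$. This fiber is equivalent to the infinite loop space
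  \[
    K=\Omega^{\infty+1}T_b\times SO.
  \]
  Let $B_2$ be the $r$-connected cover of a component of $P$. Since $B_1$ is $(r+1)$-connected, the fiber of $B_2\to B_1$ is the $r$-connected cover of a component of $K$. Hence $B_2\to B_0$ is admissible. The space $B_2$ is simply-connected with finitely generated homotopy groups, so we may assume that it is of finite type. By construction, $\gamma(\zeta)^h=0$ over $S(\xi|_{B_2})$, and the map $B_2\to BSO$ is null-homotopic.

  The sphere bundle of $\xi$ over $B_0$ is $BSO(n)$, and $\zeta$ is its universal bundle. Since $n\ge2$, the class $w_n(\zeta)^k$ is nonzero on a finite skeleton $A$ of $BSO(n)$. We apply Lemma \ref{admissible} to $k\zeta$ and the restriction over $A$ of the admissible map $S(\xi|_{B_2})\to BSO(n)$. This gives a map from a finite complex to $S(\xi|_{B_2})$ along which $a(k\zeta)$ pulls back nontrivially. Its image lies in $S(\xi|_B)$ for some skeleton $B$ of $B_2$, which we take of dimension greater than $r$.

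  Then $B$ is an $r$-connected finite complex and $\xi|_B$ is stably trivial. We have $\hgt(\xi|_B)\le h$, with equality by \eqref{Crabb bound}. Finally, $\TC[S(\xi|_B)\to B]\ge k$ by Lemma \ref{unstable bound}.
\end{proof}

\begin{remark}
  The assumption $n\ge2$ is necessary. For an oriented circle bundle, $\zeta$ is trivial, so the parametrized topological complexity is $1$.
\end{remark}

%%%%% Section 7 %%%%%

\section{Open problems}\label{Problems}

Three questions are left open by our arguments. The first concerns the constants, which we have not tried to optimize. For every fixed bound $h\ge2$ on the height, Theorem \ref{main1} gives logarithmic growth, but its lower bound does not improve as $h$ increases.

\begin{problem}
  Fix $n\ge2$ and $h\ge2$. Is the maximum of $\TC[S(\xi)\to B]$, over all $\xi$ of rank $n+1$ with $\hgt(\xi)\le h$ and $\dim B\le d$, asymptotic to $h\log_2d$ as $d\to\infty$?
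\end{problem}

For odd $n\ge3$, the height can be $1$. In this case the parametrized topological complexity is unbounded by Theorem \ref{main2}, and its growth is at most logarithmic by Theorem \ref{main1} (2).

\begin{problem}
  Is the growth exactly logarithmic for bundles of height $1$?
\end{problem}

Lastly, the lower bound used in \cite{M} is the weak category of the cofiber $W$ of the diagonal, which equals the weak sectional category of \cite{GV}. In our examples the reduced diagonal $W\to W^{\wedge3}$ is stably trivial by Remark \ref{cup length}. We do not know whether it can be made trivial unstably.

\begin{problem}
  Is the parametrized topological complexity of an $S^n$-bundle bounded above by a function of $n$ and the weak category of $W$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BC} A. K. Bousfield and E. B. Curtis, A spectral sequence for the homotopy of nice spaces, Trans. Amer. Math. Soc. \textbf{151} (1970), 457--479.

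\bibitem{BK} A. K. Bousfield and D. M. Kan, The homotopy spectral sequence of a space with coefficients in a ring, Topology \textbf{11} (1972), 79--106.

\bibitem{BK2} A. K. Bousfield and D. M. Kan, Homotopy Limits, Completions and Localizations, Lecture Notes in Math. \textbf{304}, Springer, 1972.

\bibitem{BMMS} R. R. Bruner, J. P. May, J. E. McClure and M. Steinberger, $H_\infty$ Ring Spectra and their Applications, Lecture Notes in Math. \textbf{1176}, Springer, 1986.

\bibitem{CFW} D. C. Cohen, M. Farber and S. Weinberger, Topology of parametrized motion planning algorithms, SIAM J. Appl. Algebra Geom. \textbf{5} (2021), 229--249.

\bibitem{C} M. C. Crabb, Fibrewise topological complexity of sphere and projective bundles, arXiv:2305.12836.

\bibitem{F} M. Farber, Topological complexity of motion planning, Discrete Comput. Geom. \textbf{29} (2003), 211--221.

\bibitem{FP} M. Farber and A. K. Paul, Sequential parametrized topological complexity of sphere bundles, arXiv:2308.10595.

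\bibitem{FW0} M. Farber and S. Weinberger, Parametrized motion planning and topological complexity, arXiv:2202.05801.

\bibitem{FW1} M. Farber and S. Weinberger, Parametrized topological complexity of sphere bundles, arXiv:2202.05796.

\bibitem{Fu} M. Furuta, Monopole equation and the $\frac{11}{8}$-conjecture, Math. Res. Lett. \textbf{8} (2001), 279--291.

\bibitem{GV} J. M. Garc\'{i}a-Calcines and L. Vandembroucq, Weak sectional category, J. Lond. Math. Soc. \textbf{82} (2010), 621--642.

\bibitem{KP} D. S. Kahn and S. B. Priddy, Applications of the transfer to stable homotopy theory, Bull. Amer. Math. Soc. \textbf{78} (1972), 981--987.

\bibitem{K} D. M. Kan, On c.s.s. complexes, Amer. J. Math. \textbf{79} (1957), 449--476.

\bibitem{KW} J. R. Klein and E. B. Williams, Homotopical intersection theory, I, Geom. Topol. \textbf{11} (2007), 939--977.

\bibitem{La} J. Lannes, Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe ab\'elien \'el\'ementaire, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{75} (1992), 135--244.

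\bibitem{HTT} J. Lurie, Higher Topos Theory, Ann. of Math. Stud. \textbf{170}, Princeton Univ. Press, 2009.

\bibitem{HA} J. Lurie, Higher Algebra, 2017.

\bibitem{Mc} C. A. McGibbon, A note on Miller's theorem about maps out of classifying spaces, Proc. Amer. Math. Soc. \textbf{124} (1996), 3241--3245.

\bibitem{MS} S. Mescher and M. Stegemeyer, Approaches to critical point theory via sequential and parametrized topological complexity, arXiv:2411.01980.

\bibitem{Mi} H. Miller, The Sullivan conjecture on maps from classifying spaces, Ann. of Math. \textbf{120} (1984), 39--87.

\bibitem{M} Y. Minowa, Parametrized topological complexity of spherical fibrations over spheres, arXiv:2406.17227.

\bibitem{N} J. A. Neisendorfer, Localization and connected covers of finite complexes, Contemp. Math. \textbf{181} (1995), 385--390.

\bibitem{St} S. Stolz, The level of real projective spaces, Comment. Math. Helv. \textbf{64} (1989), 661--674.

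\bibitem{Su} D. Sullivan, Genetics of homotopy theory and the Adams conjecture, Ann. of Math. \textbf{100} (1974), 1--79.

\end{thebibliography}

\end{document}
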